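\documentclass{amsart}
\usepackage{amssymb}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title[Initial ideals of toric ideals of graphs]{Embedded primes and depth of initial ideals of toric ideals of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13F65, 13P10; Secondary 13C15, 05C38, 90C10}

\begin{abstract}
We construct normal toric ideals of graphs all of whose initial ideals have embedded primes. This answers negatively the question of Ho\c{s}ten and Thomas whether every normal configuration admits a Gomory family. We also give a sharp lower bound for the depth of the initial ideals of the toric ideal of any graph, which proves a conjecture of Hibi, Higashitani, Kimura and O'Keefe.
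\end{abstract}
\maketitle

\section{Introduction}

Let $A=\{{\bf a}_1,\ldots,{\bf a}_m\}\subset\N^n$ be a set of vectors on an affine hyperplane that misses the origin. We use the same letter for the matrix with these columns. Let $K$ be a field and $S=K[x_1,\ldots,x_m]$. The \emph{$A$-degree} of a monomial $x^\alpha$ is $A\alpha$, and the \emph{toric ideal} $I_A\subset S$ is spanned by the differences of monomials of equal $A$-degree. The configuration is \emph{normal} if $\N A=\mathbb{Z}A\cap\R_{\geq0}A$. In this case $S/I_A$ is Cohen--Macaulay, by a theorem of Hochster \cite{Ho}.

The initial ideals of $I_A$ link commutative algebra to polyhedral geometry and to integer programming, see \cite{St,HT}. The initial ideal $M$ for a term order is also the initial ideal $\ini_c(I_A)$ for a generic cost vector $c$. Its radical is the Stanley--Reisner ideal of the regular triangulation $\Delta_c$ of $A$. The monomials outside $M$ are the optimal solutions of the integer programs
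\[
\min\{c\cdot\alpha\mid A\alpha=b,\ \alpha\in\N^m\},\qquad b\in\N A .
\]

A normal configuration may have very bad initial ideals, but one expects it to have at least one good one. Three meanings of ``good'' have been studied, and each implies the next.

The ideal $M$ is \emph{squarefree} exactly when $\Delta_c$ is unimodular. Ohsugi and Hibi \cite{OH2} found a normal configuration with no squarefree initial ideal. It comes from a pentagon with a triangle attached to each edge.

Sturmfels asked whether every normal configuration has a \emph{Cohen--Macaulay} initial ideal, see \cite{OT}. O'Shea and Thomas \cite{OT} proved this for $\Delta$-normal configurations. These have a regular triangulation such that the vectors of $A$ in each maximal cone form a Hilbert basis of that cone.

The weakest requirement is that $M$ have \emph{no embedded primes}. A Gomory relaxation of one of the programs above is obtained by allowing the variables of one maximal simplex of $\Delta_c$ to be negative. The programs form a \emph{Gomory family} if each of them is solved by such a relaxation. Ho\c{s}ten and Thomas \cite{HT} showed that this happens exactly when $M$ has no embedded primes. They constructed Gomory families for $\Delta$-normal configurations and raised the question whether normality alone is enough, see also \cite{Th}.

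In the opposite direction one may ask how bad an initial ideal can be. Hibi, Higashitani, Kimura and O'Keefe \cite{HHKO} considered the toric ideal $I_G$ of a connected nonbipartite graph $G$ with $n\geq6$ vertices and normal edge ring. They showed that every value from $6$ to $n$ occurs as the depth of $S/\ini_<(I_G)$, and conjectured that the depth is never smaller than $6$.

The aim of this article is to settle the question of Ho\c{s}ten and Thomas and this conjecture. To our knowledge both were open. We give a normal configuration of $55$ vectors in $\{0,1\}^{26}$ all of whose initial ideals have embedded primes. It is the first member of a family in which, for every term order, the codimension of some embedded component grows linearly with the dimension, see Theorem \ref{main1}. In particular these configurations have no Cohen--Macaulay initial ideal. We then prove the conjecture in a sharper form and without assuming normality, see Theorem \ref{main2}.

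Our construction uses the work of Reyes, Tatakis and Thoma \cite{RTT}. They describe a primitive binomial of $I_G$ as a tree-like arrangement of cycles and doubled cut edges, and show that its role in the ideal is decided by its chords. A chordless walk therefore presents every term order with a choice between two monomials, whatever the rest of the graph looks like. We glue five copies of the pentagon of \cite{OH2} so that these choices cannot all be harmless, and we restore normality by edges that are not chords of the walks involved. The proof of the depth bound has a parallel in the other half of their picture, namely that a walk with a doubled edge ends in odd cycles on both sides. To locate such cycles for a given monomial we use Edmonds' matching theorem and a shortest path argument of Seb\H{o} \cite{Se}.

Section 2 fixes the notation and states the results that we quote. Section 3 contains the construction. In Section 4 we prove the depth bound and show by an example that it is sharp. A final remark extends the construction to monomial ideals that are not initial ideals.

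\section{Toric ideals of graphs and their initial ideals}

From now on $G=(V,E)$ is a finite simple graph with $n$ vertices and at least one edge, and $S=K[x_e\mid e\in E]$. We write $\one_v$ and $\one_e$ for unit vectors. The matrix $A$ has the column $\one_u+\one_v$ for each edge $uv$. We put $I_G=I_A$, and call $K[G]=S/I_G$ the \emph{edge ring}. Its dimension is the rank of $A$, which is $n$ if $G$ is connected and not bipartite. A set of edges gives linearly independent columns if and only if each of its connected components is a tree or contains exactly one cycle, of odd length.

An even closed walk $w=(e_1,\ldots,e_{2q})$ gives the binomial
\[
B_w=x_{e_1}x_{e_3}\cdots x_{e_{2q-1}}-x_{e_2}x_{e_4}\cdots x_{e_{2q}}\in I_G .
\]
A \emph{chord} of $w$ is an edge of $G$ that joins two vertices of $w$ and is not used by $w$. The following is part of the description of the fundamental binomials in \cite[Theorem 4.15]{RTT}.

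\begin{theorem}\label{rtt}
Let $w$ consist of two odd cycles with exactly one common vertex, or of two vertex disjoint odd cycles and a path between them that is traversed twice. If $w$ has no chords, then $B_w$ generates the toric ideal of the subgraph induced on the vertices of $w$.
\end{theorem}

Normality was characterized by Ohsugi and Hibi \cite{OH1} and by Simis, Vasconcelos and Villarreal \cite{SVV}.

\begin{theorem}\label{occ}
Let $G$ be connected. Then $K[G]$ is normal if and only if any two vertex disjoint odd cycles of $G$ are joined by an edge.
\end{theorem}

Let $M$ be the initial ideal of $I_G$ for a term order. The vectors $c\in\R^E$ with $M=\ini_c(I_G)$ contain a nonempty open set \cite[Chapters 1 and 2]{St}. We always choose $c$ with coordinates that are linearly independent over $\mathbb{Q}$. A vector $\alpha\in\N^E$ is \emph{standard} if $x^\alpha\notin M$. Equivalently, $c\cdot\alpha\leq c\cdot\beta$ for all $\beta\in\N^E$ with $A\beta=A\alpha$. For $y\in\R^V$ put
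\[
s(y)=c-A^Ty,\qquad Z(y)=\{e\in E\mid s_e(y)=0\}.
\]
The edges of $Z(y)$ are linearly independent, since a rational relation among them would give one among the coordinates of $c$. The sets $Z(y)$ with $s(y)\geq0$ are the faces of the triangulation $\Delta_c$.

\begin{theorem}[{\cite[Theorem 8.3]{St}}]\label{rad}
The radical $\sqrt M$ is the Stanley--Reisner ideal of $\Delta_c$.
\end{theorem}

Since $\Delta_c$ is a ball, $S/\sqrt M$ is Cohen--Macaulay of dimension $\dim K[G]$, see \cite[Chapter 5]{BH}. Every associated prime of $M$ has the form $P_\sigma=\langle x_e\mid e\notin\sigma\rangle$ with $\sigma\in\Delta_c$. It is embedded if and only if $\dim S/P_\sigma=|\sigma|$ is smaller than $\dim K[G]$.

Finally we need Edmonds' description of the perfect $b$-matching polytope \cite{Ed}, see \cite[Chapter 31]{Sc}. For $U\subset V$ let $\delta(U)$ be the set of edges with exactly one vertex in $U$.

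\begin{theorem}\label{edmonds}
For $b\in\N^V$, the convex hull of $\{\beta\in\N^E\mid A\beta=b\}$ is the set of all $\xi\in\R^E_{\geq0}$ such that $A\xi=b$ and $\sum_{e\in\delta(U)}\xi_e\geq1$ whenever $\sum_{v\in U}b_v$ is odd.
\end{theorem}

\section{Embedded primes of initial ideals}

The aim of this section is to construct graphs with normal edge ring for which no term order avoids embedded primes. We first describe a local situation that produces them.

\begin{definition}
A \emph{dumbbell} $(C,uv,C')$ is an induced subgraph of $G$ that consists of two vertex disjoint odd cycles $C$, $C'$ and one edge $uv$, with $u$ on $C$ and $v$ on $C'$. An \emph{apex} of an edge $uv$ is a vertex whose only neighbours are $u$ and $v$.
\end{definition}

\begin{center}
\begin{tikzpicture}[scale=.8,every node/.style={font=\small}]
\draw (0,0)--(-1.3,-.8)--(-1.3,.8)--(0,0)--(1.6,0)--(2.9,-.8)--(2.9,.8)--(1.6,0)--(.8,1.3)--(0,0);
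\fill (0,0) circle (2pt) (1.6,0) circle (2pt) (.8,1.3) circle (2pt);
\fill (-1.3,-.8) circle (2pt) (-1.3,.8) circle (2pt) (2.9,-.8) circle (2pt) (2.9,.8) circle (2pt);
\node at (0,-.35) {$u$}; \node at (1.6,-.35) {$v$}; \node at (.8,1.65) {$t$};
\node at (-.85,0) {$C$}; \node at (2.45,0) {$C'$}; \node at (.8,-2.3) {(a)};
\begin{scope}[xshift=7.5cm]
\foreach \k in {0,...,4}{
\draw (0,0)--({90+72*\k}:2)--({162+72*\k}:2);
\fill ({90+72*\k}:1) circle (2pt);
\fill ({90+72*\k}:2) circle (2pt);
\node at ({90+72*\k}:2.4) {$q_{\k}$};
\node at ({110+72*\k}:1.05) {$p_{\k}$};}
\fill (0,0) circle (2pt);
\node at (0,-.4) {$o$}; \node at (0,-2.3) {(b)};
\end{scope}
\end{tikzpicture}\\
Figure 1.
\end{center}

Figure 1a shows a dumbbell with an apex $t$. For a vertex $u$ of an odd cycle $C$, let $\mu(C,u)$ be the product of the variables in the perfect matching of the path $C-u$. Let $\bar\mu(C,u)$ be the product of the remaining variables of $C$. The triangle $uvt$ forms an even closed walk with each of $C$ and $C'$. These walks have no chords, and their binomials are
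\begin{equation}\label{bowties}
x_{uv}x_{ut}\,\mu(C,u)-x_{vt}\,\bar\mu(C,u),\qquad
x_{uv}x_{vt}\,\mu(C',v)-x_{ut}\,\bar\mu(C',v).
\end{equation}

\begin{proposition}\label{local}
Let $(C,uv,C')$ be a dumbbell and $T$ a set of apexes of $uv$. Suppose that for every $t\in T$ the first terms of both binomials in \eqref{bowties} belong to $M$. Then $M$ has an associated prime $P$ with $\dim S/P\leq n-|T|$.
\end{proposition}

\noindent\textbf{Proof.} Put $g=x_{uv}\,\mu(C,u)\,\mu(C',v)$. The dumbbell is an induced subgraph, so every monomial with the $A$-degree of $g$ uses only its edges. By Theorem \ref{rtt} its toric ideal is generated by $x_{uv}g-\bar\mu(C,u)\bar\mu(C',v)$, whose degree is larger than that of $g$. Hence $g$ is the only monomial of its $A$-degree, and $g\notin M$.

The proper ideal $M:g$ contains $x_{ut}$ and $x_{vt}$ for all $t\in T$. Let $P_\sigma$ be one of its associated primes. It is associated to $M$ as well, because $S/(M:g)$ embeds in $S/M$. The edges of $\sigma$ are linearly independent and none of them meets $T$. Therefore $|\sigma|\leq n-|T|$. \hfill$\square$

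\begin{definition}
The \emph{core} is the graph on the eleven vertices $o,p_i,q_i$, where $i\in\mathbb{Z}/5\mathbb{Z}$, with the fifteen \emph{marked} edges
\[
op_i,\qquad p_iq_i,\qquad q_iq_{i+1}
\]
and the ten \emph{unmarked} edges $p_iq_{i+2}$, $p_iq_{i-2}$. For $k\geq1$, the graph $G_k$ is obtained from the core by giving each marked edge $k$ new apexes.
\end{definition}

The marked edges are drawn in Figure 1b. The graph $G_k$ is connected and not bipartite, and it has $11+15k$ vertices and $25+30k$ edges. The five pentagons
\[
\Pi_i=(o,\,p_i,\,q_i,\,q_{i+1},\,p_{i+1})
\]
consist of marked edges. They are induced subgraphs of $G_k$, since $p_i$ is not adjacent to $q_{i\pm1}$.

\begin{lemma}\label{normal}
The edge ring $K[G_k]$ is normal.
\end{lemma}

\noindent\textbf{Proof.} For each marked edge, exactly two vertices of the core are adjacent to neither of its vertices:
\[
op_i:\ q_{i-1},\,q_{i+1};\qquad\quad p_iq_i:\ p_{i-1},\,p_{i+1};\qquad\quad q_iq_{i+1}:\ o,\,q_{i+3}.
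\]
In each case these two vertices are not adjacent to each other. So any two disjoint marked edges are joined by an edge.

Every odd cycle of $G_k$ contains both vertices of some marked edge. This is clear if it passes through an apex. Otherwise it lies in the core, and it uses a marked edge because the unmarked edges form a bipartite graph. Now apply Theorem \ref{occ}. \hfill$\square$

\begin{lemma}\label{parity}
Suppose that in each pentagon $\Pi_i$ every vertex selects one of its two edges, and that $p_i$ makes the same selection in $\Pi_{i-1}$ and in $\Pi_i$. Then in some pentagon an edge is selected by both of its vertices.
\end{lemma}

\noindent\textbf{Proof.} Suppose not. Then in each pentagon the five vertices select five different edges. So either all of them select the next edge in the cyclic order, or all select the previous one. In both cases exactly one of $p_i$, $p_{i+1}$ selects its edge to $o$. This gives a proper $2$-colouring of a cycle of length five, which is impossible. \hfill$\square$

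\begin{theorem}\label{main1}
For every $k\geq1$ the edge ring $K[G_k]$ is normal of dimension $n=11+15k$, and every initial ideal $M$ of $I_{G_k}$ has an embedded prime $P$ with $\dim S/P\leq n-k$.
\end{theorem}

\noindent\textbf{Proof.} Normality is Lemma \ref{normal}. Let $M=\ini_c(I_{G_k})$. For a marked edge $uv$ and an apex $t$ of it, put
\[
\lambda_u(t)=c_{uv}+c_{ut}-c_{vt},
\]
and let $\lambda_u(uv)$ be the minimum of $\lambda_u(t)$ over the $k$ apexes of $uv$. By the choice of $c$, different marked edges at $u$ have different values of $\lambda_u$.

In each pentagon let every vertex $u$ select the edge with the larger value of $\lambda_u$. The two edges at $p_i$ are the same in $\Pi_{i-1}$ and $\Pi_i$, so Lemma \ref{parity} applies. We obtain a path $(u',u,v,v')$ in one of the pentagons such that
\[
\lambda_u(uv)>\lambda_u(uu'),\qquad \lambda_v(uv)>\lambda_v(vv').
\]
Choose an apex $t'$ of $uu'$ with $\lambda_u(t')=\lambda_u(uu')$ and an apex $t''$ of $vv'$ with $\lambda_v(t'')=\lambda_v(vv')$. Let $C$ be the triangle $uu't'$ and $C'$ the triangle $vv't''$. The pentagon is induced, so $(C,uv,C')$ is a dumbbell.

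For any apex $t$ of $uv$, the binomials \eqref{bowties} are
\[
x_{uv}x_{ut}x_{u't'}-x_{vt}x_{uu'}x_{ut'},\qquad
x_{uv}x_{vt}x_{v't''}-x_{ut}x_{vv'}x_{vt''}.
\]
The cost of the first term minus the cost of the second is $\lambda_u(t)-\lambda_u(t')>0$ for the first binomial, and $\lambda_v(t)-\lambda_v(t'')>0$ for the second. Thus both first terms lie in $M$. Proposition \ref{local}, applied to the $k$ apexes of $uv$, gives an associated prime $P$ with $\dim S/P\leq n-k$. It is embedded since $k\geq1$. \hfill$\square$

\begin{corollary}
The $26\times55$ incidence matrix of $G_1$ is normal and admits no Gomory family. Moreover, for every $k\geq1$ and every term order,
\[
\depth S/\ini_<(I_{G_k})\leq \depth K[G_k]-k .
\]
\end{corollary}

\noindent\textbf{Proof.} The first statement follows from Theorem \ref{main1} and the criterion of \cite{HT} recalled in the introduction. For the second, $K[G_k]$ is Cohen--Macaulay, and the depth of a module is at most $\dim S/P$ for each of its associated primes $P$. \hfill$\square$

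\medskip
If the columns are required to generate the ambient lattice, as in \cite{HT}, one writes them in a basis of $\mathbb{Z}A$. This does not change the toric ideal.

\section{Depth of initial ideals}

In this section $G$ is an arbitrary graph and $M=\ini_c(I_G)$. We will filter $\sqrt M/M$ so that each factor is free over the variables of two disjoint odd cycles. The filtration is defined by certificates of optimality for the standard vectors.

\begin{definition}
For $\alpha\in\N^E$ let $Q(\alpha)$ be the set of all $y\in\R^V$ such that
\[
s(y)\cdot\alpha\leq s(y)\cdot\beta\quad\text{for all }\beta\in\N^E\text{ with }A\beta\equiv A\alpha\pmod 2 .
\]
Given $\alpha$ and $y$, the \emph{weight} of an edge $e$ is $-s_e(y)$ if $\alpha_e>0$, and $s_e(y)$ if $\alpha_e=0$. The weight of a path or a cycle is the sum of the weights of its edges.
\end{definition}

\begin{proposition}\label{Q}
Let $\alpha\in\N^E$.
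\begin{enumerate}
\item A point $y$ lies in $Q(\alpha)$ if and only if $s(y)\geq0$, $s_e(y)=0$ whenever $\alpha_e\geq2$, and every cycle has nonnegative weight. In particular $Q(\alpha)$ is a polyhedron, and whether $y\in Q(\alpha)$ does not depend on the entries of $\alpha$ on $Z(y)$.
\item If $\alpha\leq\alpha'$ coordinatewise, then $Q(\alpha')\subset Q(\alpha)$.
\item The vector $\alpha$ is standard if and only if $Q(\alpha)\neq\emptyset$.
\end{enumerate}
\end{proposition}

\noindent\textbf{Proof.} (1) For necessity take $\beta=\alpha+2\cdot\one_e$, then $\beta=\alpha-2\cdot\one_e$ when $\alpha_e\geq2$, and then the vector obtained from $\alpha$ by lowering its positive entries on a cycle by one and raising its zero entries on that cycle by one. Conversely, assume the three conditions and let $A\beta\equiv A\alpha\pmod2$. The edges with $\beta_e\not\equiv\alpha_e\pmod 2$ form an edge disjoint union of cycles. On these edges $s_e(y)(\beta_e-\alpha_e)$ is at least the weight of $e$, and on the others it is nonnegative. Hence $s(y)\cdot(\beta-\alpha)\geq0$.

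(2) Apply the definition of $Q(\alpha')$ to $\beta+\alpha'-\alpha$.

(3) If $y\in Q(\alpha)$ and $A\beta=A\alpha$, then $c\cdot(\beta-\alpha)=s(y)\cdot(\beta-\alpha)\geq0$, so $\alpha$ is standard. Conversely, let $\alpha$ be standard and $b=A\alpha$. Then $\alpha$ minimizes $c$ on the polytope of Theorem \ref{edmonds}. By linear programming duality there are $y\in\R^V$ and numbers $z_U\geq0$, indexed by the sets $U$ with $\sum_{v\in U}b_v$ odd, such that
\[
s_e(y)\geq\sum_{U:\,e\in\delta(U)}z_U\quad\text{for all }e,\qquad s(y)\cdot\alpha=\sum_Uz_U .
\]
If $A\beta\equiv b\pmod2$, then $\sum_{e\in\delta(U)}\beta_e$ is odd for each of these sets. So $s(y)\cdot\beta\geq\sum_Uz_U$, and $y\in Q(\alpha)$. \hfill$\square$

\begin{definition}
For a standard $\alpha$, let $\nu(\alpha)\geq0$ be the minimum of $s(y)\cdot\alpha$ on $Q(\alpha)$. Let $Y(\alpha)$ be the face of $Q(\alpha)$ where it is attained, and let $Z(\alpha)$ be the set of edges $e$ such that $s_e$ vanishes on all of $Y(\alpha)$. Two standard vectors are in the same \emph{class} if they have the same $\nu$ and the same $Y$, and agree outside their common set $Z$.
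\end{definition}

\begin{proposition}\label{filtration}
There are finitely many classes with $\nu>0$. They can be numbered $\Lambda_1,\ldots,\Lambda_N$ so that the spans $F_i$ of the monomials with exponent in $\Lambda_i\cup\cdots\cup\Lambda_N$ form a chain of $S$-submodules
\[
\sqrt M/M=F_1\supset F_2\supset\cdots\supset F_{N+1}=0 .
\]
\end{proposition}

\noindent\textbf{Proof.} By Proposition \ref{Q}(1), the polyhedron $Q(\alpha)$ and the function $s(y)\cdot\alpha$ on it depend only on the numbers $\min\{\alpha_e,2\}$. Also $\alpha_e\leq1$ outside $Z(\alpha)$. So there are finitely many classes.

We have $\nu(\alpha)=0$ exactly when some $y$ with $s(y)\geq0$ has the support of $\alpha$ inside $Z(y)$. By Theorem \ref{rad} this means $x^\alpha\notin\sqrt M$. So the standard monomials with $\nu>0$ form a basis of $\sqrt M/M$.

Let $\alpha\leq\alpha'$ be standard. Then $Q(\alpha')\subset Q(\alpha)$, and $s(y)\cdot\alpha\leq s(y)\cdot\alpha'$ on $Q(\alpha')$. Hence $\nu(\alpha)\leq\nu(\alpha')$. If equality holds, then $Y(\alpha')\subset Y(\alpha)$ and $s(y)\cdot(\alpha'-\alpha)=0$ on $Y(\alpha')$. If in addition $Y(\alpha')=Y(\alpha)$, the two vectors are therefore in the same class. It suffices to order the classes by increasing $\nu$, and for equal $\nu$ so that a class comes after those with a strictly larger set $Y$. \hfill$\square$

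\medskip
We now fix a class $\Lambda$ with $\nu>0$, its polyhedron $Y$, and a point $y$ in the relative interior of $Y$. Then $Z=Z(y)$ is the set of edges whose $s_e$ vanishes on $Y$. All $\alpha\in\Lambda$ give the same weights at $y$. The edges of weight zero are those of $Z$. Some edge has negative weight, and every such edge $e$ has $\alpha_e=1$.

\begin{definition}
A connected component $H$ of the graph $(V,Z)$ is an \emph{end} of $\Lambda$ if the following hold.
\begin{enumerate}
\item Exactly one edge $f$ of negative weight meets $V(H)$, and exactly one of its vertices is in $V(H)$. We call this vertex the \emph{root} $r$.
\item A cycle of weight zero that meets $V(H)$ either lies in $H$ or \emph{crosses} $H$. The latter means that it enters $V(H)$ by $f$, follows a path $R$ in $H$ from $r$ to some vertex $v$, possibly $v=r$, leaves by an edge of positive weight, and has no other vertex in $V(H)$.
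\end{enumerate}
\end{definition}

The ends play the role of the terminal blocks of a primitive walk. The argument for their existence is the one used by Seb\H{o} \cite{Se} for $T$-joins.

\begin{proposition}\label{ends}
The class $\Lambda$ has at least two ends.
\end{proposition}

\noindent\textbf{Proof.} Contract each component of $(V,Z)$ to a point. We get a multigraph $G'$ with edge set $E\setminus Z$, in which all weights are nonzero. Every cycle of $G'$, including a loop, extends by edges of $Z$ to a cycle of $G$, and so has nonnegative weight.

Among the paths of $G'$ of minimum weight choose one, $L$, with the fewest edges. Its weight is negative, so it has two distinct endpoints. Let $h$ be either of them, let $H$ be the corresponding component, and let $f$ be the edge of $L$ at $h$. For any other vertex $h'$ of $L$, the segment $L[h',h]$ has negative weight, since otherwise we could delete it from $L$. In particular $f$ is negative. A second negative edge at $h$ would be a negative loop, or extend $L$, or close a negative cycle with a segment $L[h',h]$. All three are impossible. This proves condition (1).

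We claim that every cycle $C$ of $G'$ of weight zero through $h$ contains $f$. Suppose that $C$ does not. It is not a loop, and its two edges at $h$ are positive. If $C$ meets $L$ only in $h$, then deleting one of these edges from $C$ leaves a path of negative weight that extends $L$, a contradiction. Otherwise let $h'\neq h$ be the vertex of $C$ that is closest to $h$ along $L$. One of the two arcs of $C$ between $h'$ and $h$ has weight at most zero. Together with $L[h',h]$ it forms a negative cycle, again a contradiction.

Now take a cycle of $G$ of weight zero that meets $V(H)$. Its edges outside $Z$ split into cycles of $G'$, each of weight zero. By the claim at most one of them passes through $h$. If none does, the cycle lies in $H$. If one does, it contains $f$ and one further edge at $h$, which is positive, so the cycle crosses $H$. Thus both endpoints of $L$ give ends. \hfill$\square$

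\begin{proposition}\label{threshold}
Every end $H$ of $\Lambda$ contains an odd cycle. Moreover there is a vector $\theta\in\N^{E(H)}$ with the following property. If $\alpha\in\Lambda$ and $\alpha'\in\N^E$ agree outside $E(H)$, then $\alpha'\in\Lambda$ if and only if $\alpha'_e\geq\theta_e$ for all $e\in E(H)$.
\end{proposition}

\noindent\textbf{Proof.} Let $\alpha\in\Lambda$. Call $d\in\R^V$ \emph{feasible} if $y+\varepsilon d\in Q(\alpha)$ for small $\varepsilon>0$. By Proposition \ref{Q}(1), feasibility has to be checked only on the edges of $Z$ and on the cycles of weight zero.

Suppose that $d$ is supported on $V(H)$. Along $y+\varepsilon d$, the value $s_e$ of an edge $e$ of $H$ changes at the rate $\tau_e=-(A^Td)_e$, and the other edges of $Z$ are not affected. The function $s\cdot\alpha$ changes at the rate
\begin{equation}\label{rate1}
\sum_{e\in E(H)}\tau_e\alpha_e-d_r .
\end{equation}
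The weight of a cycle that crosses $H$ along a path $R$ from $r$ to $v$ changes at the rate
\begin{equation}\label{rate2}
d_r-d_v+\sum_{e\in R}\pm\,\tau_e ,
\end{equation}
where the sign is negative exactly when $\alpha_e>0$.

\smallskip
\emph{The odd cycle.} Suppose that $H$ is a tree. Let $d$ be $1$ on the colour class of $r$ and $-1$ on the other colour class of $H$. Then $\tau=0$ and \eqref{rate2} is nonnegative, so $d$ is feasible. But \eqref{rate1} equals $-1$, which contradicts $y\in Y$. Since $Z$ is linearly independent, $H$ therefore has exactly one cycle $D$, which is odd, and the incidence matrix of $H$ is invertible.

For $e\in E(H)$ let $d^e$ be the vector supported on $V(H)$ for which $\tau=\one_e$. Exactly one component of $H-e$ is a tree; call its vertex set $W_e$. The vector $d^e$ vanishes outside $W_e$ and alternates in sign along this tree. Its entries on $W_e$ are $\pm\frac12$ if $e\in D$, and $\pm1$ otherwise. For $v\in V(H)$ define $\rho^v\in\R^E$ by $\rho^v_e=-d^e_v$ on $E(H)$ and by zero elsewhere. These vectors are the columns of the inverse of the incidence matrix of $H$, so
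\[
A\rho^v=\one_v,\qquad \rho^v_e=\pm\tfrac12\ \text{ for }e\in D,\qquad \rho^v_e\in\{0,\pm1\}\ \text{ for }e\notin D .
\]
Let $\theta_e$ be the least nonnegative integer with $\theta_e+\rho^r_e>0$.

\smallskip
\emph{Necessity.} We show that every $\alpha\in\Lambda$ satisfies $\alpha_e\geq\theta_e$ on $E(H)$. Suppose that $\alpha_e+\rho^r_e\leq0$, and take $d=d^e$. There are three cases.
\begin{itemize}
\item[(a)] $e\in D$. Then $\alpha_e=0$ and $d_r=\frac12$. The weight of $D$ increases, and \eqref{rate2} is at least $\frac12-d_v$.
\item[(b)] $e\notin D$ and $r\notin W_e$. Then $\alpha_e=0$ and $d_r=0$. The rate \eqref{rate2} is $1-d_v$ if $v\in W_e$, and $0$ otherwise.
\item[(c)] $e\notin D$ and $r\in W_e$. Then $\alpha_e\leq1$ and $d_r=1$. The rate \eqref{rate2} is $1-d_v$ if $v\in W_e$, and $1\pm1$ otherwise.
\end{itemize}
In each case $\alpha_e\leq1$ and no cycle of weight zero loses weight, so $d$ is feasible. The rate \eqref{rate1} is $\alpha_e+\rho^r_e\leq0$. Hence $y+\varepsilon d\in Y$ for small $\varepsilon>0$. At this point $s_e>0$, which contradicts $e\in Z$.

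\smallskip
\emph{Sufficiency.} Let $\alpha'$ agree with $\alpha$ outside $E(H)$, and let $\alpha'_e+\rho^r_e>0$ on $E(H)$. Since $E(H)\subset Z$, we have $Y\subset Q(\alpha')$ and $s\cdot\alpha'=\nu(\alpha)$ on $Y$. In particular $\alpha'$ is standard. It remains to prove that every $y'\in Q(\alpha')$ with $s(y')\cdot\alpha'\leq\nu(\alpha)$ lies in $Y$. Put $d=y'-y$, and let $\tilde d$ be obtained from $d$ by setting the coordinates in $V(H)$ to zero.

We claim that $\tilde d$ is feasible for $\alpha$. On the edges and cycles that avoid $V(H)$, the conditions for $\alpha$ and $\alpha'$ are the same, and $\tilde d$ acts as $d$ does. On the edges of $H$ the values $s_e$ stay zero. So consider a cycle $C$ of weight zero that crosses $H$ along a path $R$ from $r$ to $v$. Define $\xi\in\mathbb{Z}^E$ on the edges of $C$ outside $R$ by $\xi_e=-1$ if $\alpha_e>0$ and $\xi_e=1$ otherwise, and let $\xi$ vanish elsewhere. Along $\tilde d$ the weight of $C$ changes at the rate $-\tilde d\cdot A\xi$. Put
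\[
\beta=\alpha'+\xi+\rho^r-\rho^v .
\]
This vector is integral. It is nonnegative, because $\alpha'_e+\rho^r_e$ is at least $\frac12$ on $D$ and at least $1$ on the other edges of $H$. The vector $A\xi$ equals $\one_v-\one_r$ on $V(H)$ and is even elsewhere. So $A(\beta-\alpha')$ is even, vanishes on $V(H)$, and agrees with $A\xi$ outside $V(H)$. Finally $s(y)\cdot(\beta-\alpha')$ is the weight of $C$, which is zero. From $y'\in Q(\alpha')$ we get
\[
0\leq s(y')\cdot(\beta-\alpha')=-d\cdot A(\beta-\alpha')=-\tilde d\cdot A\xi .
\]
This proves the claim. Since $y\in Y$, it follows that $-\tilde d\cdot A\alpha\geq0$.

On $V(H)$ the vector $A\alpha'$ is the sum of the columns of the edges $e$ of $H$ with coefficients $\alpha'_e+\rho^r_e$. Outside $V(H)$ it agrees with $A\alpha$. Therefore
\[
0\geq s(y')\cdot\alpha'-\nu(\alpha)=-d\cdot A\alpha'
=-\tilde d\cdot A\alpha+\sum_{e\in E(H)}s_e(y')\,(\alpha'_e+\rho^r_e).
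\]
All terms on the right are nonnegative,  so $s_e(y')=0$ on $E(H)$. By Proposition \ref{Q}(1) we have $y'\in Q(\alpha)$, and $s(y')\cdot\alpha=s(y')\cdot\alpha'\leq\nu(\alpha)$. Thus $y'\in Y$, and $\alpha'\in\Lambda$. \hfill$\square$

\medskip
Let $\ell(G)$ be the least total length of two vertex disjoint odd cycles of $G$, with $\ell(G)=\infty$ if there is no such pair.

\begin{theorem}\label{main2}
For every graph $G$, every field and every term order,
\[
\depth S/\ini_<(I_G)\geq\min\{\dim K[G],\ \ell(G)\}.
\]
\end{theorem}

\noindent\textbf{Proof.} Consider a factor $F_i/F_{i+1}$ of the filtration in Proposition \ref{filtration}. It has the monomials of the class $\Lambda_i$ as a basis. A variable acts by multiplication if the product stays in the class, and by zero otherwise. By Proposition \ref{ends} the class has two ends $H_1$, $H_2$. Proposition \ref{threshold}, applied to both, shows that $F_i/F_{i+1}$ is a free module over
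\[
K[x_e\mid e\in E(H_1)\cup E(H_2)].
\]
A basis consists of the monomials of the class whose exponents on $H_1$ and $H_2$ equal the two vectors $\theta$. These variables are thus a regular sequence on $F_i/F_{i+1}$. Since $H_1$ and $H_2$ contain vertex disjoint odd cycles, there are at least $\ell(G)$ of them.

The remaining factor $S/\sqrt M$ of $S/M$ has depth $\dim K[G]$. The depth of an extension of two modules is at least the smaller of their depths, and the theorem follows. \hfill$\square$

\medskip
Since $\ell(G)\geq6$, we obtain the conjecture of \cite{HHKO}, with no hypothesis of normality.

\begin{corollary}
If $G$ is connected, is not bipartite and has at least six vertices, then $\depth S/\ini_<(I_G)\geq6$ for every term order.
\end{corollary}

\begin{example}
The bound of Theorem \ref{main2} is attained for every finite value of $\ell(G)$, by normal edge rings of arbitrarily large dimension. Let $G$ be a dumbbell $(C,uv,C')$ with $k\geq1$ apexes added to $uv$. The cycles $C$, $C'$ are its only pair of disjoint odd cycles. So $K[G]$ is normal, $\ell(G)=|C|+|C'|$ and $n=\ell(G)+k$. For a lexicographic order with $x_{uv}$ as the largest variable, the first terms of all binomials \eqref{bowties} lie in $M$. Proposition \ref{local} and Theorem \ref{main2} give $\depth S/M=\ell(G)$. Other examples of depth six are given in \cite{HHKO}.

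The smallest case is the graph of Figure 1a. Let $x_1,x_2$ be the edges of $C$ at $u$ and $x_3$ its third edge. Define $x_4,x_5,x_6$ in the same way for $C'$, and let $x_7,x_8,x_9$ be the edges $uv,ut,vt$. There are four primitive binomials:
\begin{gather*}
x_3x_7x_8-x_1x_2x_9,\qquad x_6x_7x_9-x_4x_5x_8,\\
x_3x_6x_7^2-x_1x_2x_4x_5,\qquad x_3x_4x_5x_8^2-x_1x_2x_6x_9^2 .
\end{gather*}
For a lexicographic order that begins with $x_7>x_8$, their first terms generate $M$. Then $M:x_3x_6x_7=\langle x_7,x_8,x_9\rangle$ is an embedded prime, and
\[
\sqrt M/M=x_3x_6x_7\,K[x_1,\ldots,x_6]\ \oplus\ x_3x_4x_5x_8\,K[x_1,\ldots,x_6,x_9].
\]
Both summands are free over the six variables of the two triangles.
\end{example}

\begin{remark}
For $G_1$ the proof of Theorem \ref{main1} does not need a term order. Let $M$ be any monomial ideal that omits exactly one monomial of each degree in $\N A$. These are the monomial $A$-graded ideals of \cite[Chapter 10]{St}, and in general they need not be initial ideals. Let $uu'$, $uv$ be consecutive edges of a pentagon, with apexes $t'$, $t$. By Theorem \ref{rtt}, the monomials
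\[
x_{uv}x_{ut}x_{u't'},\qquad x_{uu'}x_{ut'}x_{vt}
\]
are the only two of their $A$-degree, so exactly one lies in $M$. Let $u$ select $uv$ if it is the first, and $uu'$ if it is the second. The radical of $M$ is still the Stanley--Reisner ideal of a triangulation of $A$, by \cite[Theorem 10.10]{St}. So Lemma \ref{parity} and the proof of Proposition \ref{local} apply without change. Hence every monomial $A$-graded ideal of this normal configuration has an embedded prime.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Ed} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, J. Res. Nat. Bur. Standards Sect. B 69 (1965), 125--130.

\bibitem{HHKO} T. Hibi, A. Higashitani, K. Kimura, A. B. O'Keefe, Depth of initial ideals of normal edge rings, Comm. Algebra 42 (2014), 2908--2922; arXiv:1101.4058.

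\bibitem{Ho} M. Hochster, Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes, Ann. of Math. 96 (1972), 318--337.

\bibitem{HT} S. Ho\c{s}ten, R. R. Thomas, Gomory integer programs, Math. Program. 96 (2003), 271--292.

\bibitem{OH1} H. Ohsugi, T. Hibi, Normal polytopes arising from finite graphs, J. Algebra 207 (1998), 409--426.

\bibitem{OH2} H. Ohsugi, T. Hibi, A normal $(0,1)$-polytope none of whose regular triangulations is unimodular, Discrete Comput. Geom. 21 (1999), 201--204.

\bibitem{OT} E. O'Shea, R. R. Thomas, Toric initial ideals of $\Delta$-normal configurations: Cohen--Macaulayness and degree bounds, J. Algebraic Combin. 21 (2005), 247--268.

\bibitem{RTT} E. Reyes, Ch. Tatakis, A. Thoma, Minimal generators of toric ideals of graphs, Adv. in Appl. Math. 48 (2012), 64--78; arXiv:1002.2045. Statements are numbered as in the preprint.

\bibitem{Sc} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

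\bibitem{Se} A. Seb\H{o}, A quick proof of Seymour's theorem on $t$-joins, Discrete Math. 64 (1987), 101--103.

\bibitem{SVV} A. Simis, W. V. Vasconcelos, R. H. Villarreal, The integral closure of subrings associated to graphs, J. Algebra 199 (1998), 281--289.

\bibitem{St} B. Sturmfels, \emph{Gr\"obner Bases and Convex Polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

\bibitem{Th} R. R. Thomas, The structure of group relaxations, in: \emph{Discrete Optimization}, Handbooks in Operations Research and Management Science 12, Elsevier, 2005, 123--170.

\end{thebibliography}

\end{document}
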